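\documentclass[10pt]{article}
\usepackage{amsthm, amsmath, amssymb, fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\rk}{\operatorname{rank}}
\begin{document}
\title{The Congruence Problem for Hyperbolic Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $\bH^n$ admits a congruence reflection group of finite covolume if and only if $n \leq 13$, and that in dimension $13$ exactly one such group is maximal. The same method gives a maximal arithmetic reflection group which is not congruence in each of the dimensions $3, \ldots, 19$ and $21$. With Lakeland's example in the plane, this covers every dimension in which non-cocompact arithmetic reflection groups exist. A cocompact example is given in dimension $8$.
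\end{abstract}

\section{Introduction}

The extended modular group $\mathrm{PGL}_2(\bZ)$ is generated by the reflections in the sides of a hyperbolic triangle, and it is also a congruence group. Vinberg \cite{Vin72} showed that the group of integral isometries of the form $-x_0^2+x_1^2+\cdots+x_n^2$, acting on $\bH^n$, has both of these properties for $n \leq 13$. For $14 \leq n \leq 19$ its reflections generate a proper subgroup of finite index \cite{Vin72, VK}, and Borcherds \cite{Bor} found a further arithmetic reflection group in dimension $21$. By a theorem of Esselmann \cite{Ess}, there are no non-cocompact arithmetic reflection groups in any other dimension.

Every maximal arithmetic group is congruence. Agol, Belolipetsky, Storm and Whyte \cite{ABSW} asked whether this remains true for arithmetic groups which are maximal only among reflection groups. The spectral gap of congruence groups would then bound the covolumes of these groups directly. Belolipetsky \cite{Belo} worked out the consequences of the congruence hypothesis, and proved that a congruence reflection group has $n \leq 27$, and $n \leq 12$ if it is cocompact. Esselmann's theorem lowers the first bound to $21$. Lakeland then found maximal arithmetic reflection groups which are not congruence in dimensions $2$ and $3$ \cite{Lak1, Lak2}. The higher dimensions are recorded as open in the survey \cite[Section 4]{Survey}.

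Here we determine the dimensions in which congruence reflection groups exist. The threshold seen in Vinberg's examples turns out to hold for all reflection groups, maximal or not (Theorem \ref{main}).

\noindent\textbf{Theorem A.} \textit{Let $n \geq 2$. There is a congruence reflection group of finite covolume in $\bH^n$ if and only if $n \leq 13$. In $\bH^{13}$ there is, up to conjugacy, exactly one maximal reflection group which is congruence.}

So from dimension $14$ on, the question of \cite{ABSW} has a negative answer for every arithmetic reflection group. The following special case concerns quadratic forms alone (Corollary \ref{units}).

\noindent\textbf{Corollary.} \textit{If $n \geq 14$, the group of integral isometries of a rational quadratic form of signature $(n,1)$, acting on $\bH^n$, is not generated by reflections.}

Up to dimension $13$, maximal groups of both kinds occur (Theorems \ref{examples} and \ref{compact}).

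\noindent\textbf{Theorem B.} \textit{There is a non-cocompact maximal arithmetic reflection group in $\bH^n$ which is not congruence if and only if $2 \leq n \leq 19$ or $n=21$. There is a cocompact one in $\bH^8$.}

Lakeland's proof in the plane uses Wohlfahrt's theorem, which reads the level of a congruence subgroup of the modular group from its cusps. We also work at the cusps, but use their shapes. Each cusp of a Lorentzian lattice determines a positive definite lattice. It is well known that if the reflection group has finite covolume, then the roots of each of these lattices have full rank; this underlies the classifications in \cite{SW, Ess, Tur}. We show that if the group is congruence, then after a suitable normalization the roots must \emph{generate} these lattices. The main step is to prove that, beyond rank $12$, this cannot hold for a lattice and for all of its Kneser neighbors. For reflections in vectors of norm $2$, the same threshold is visible in the lists of Nikulin \cite{Nik2} and Kond\=o \cite{Kon} of K3 surfaces with finite automorphism group. Our argument allows roots of all lengths, and it uses no classification of reflective lattices and no machine computation. For the cocompact case of Theorem A we quote \cite{Belo}.

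Section \ref{prelims} fixes notation. The condition at the cusps is proved in Section \ref{cusps}, and lattices generated by roots are studied in Section \ref{roots}. These results are combined in Section \ref{cong} to prove Theorem A. The examples of Theorem B are in Sections \ref{noncong} and \ref{cocompact}.

\section{Preliminaries}\label{prelims}

A \emph{reflection group} will always mean a discrete subgroup of $\mathrm{Isom}(\bH^n)$, $n \geq 2$, which has finite covolume and is generated by reflections in hyperplanes. It is \emph{maximal} if no other reflection group properly contains it. Covolumes are bounded below in each dimension, so every reflection group lies in a maximal one. In a reflection group, the stabilizer of a point of $\bH^n$, or of a parabolic fixed point, is generated by the reflections it contains (see \cite{Vin85}).

A \emph{lattice} $L$ is a free $\bZ$-module of finite rank with a non-degenerate, rational valued, symmetric bilinear form $x \cdot y$. The \emph{norm} of $x$ is $x \cdot x$, and we put $q(x)=\frac{1}{2}\,x \cdot x$. The lattice is \emph{even} if $q(L) \subset \bZ$. We write $L^*$ for the dual lattice, $L_p$ for $L \otimes \bZ_p$, and $L(c)$ for $L$ with its form multiplied by $c$. For even $L$, let $u_p(L)$ be the rank of the bilinear form modulo $p$, which is the largest rank of a unimodular orthogonal summand of $L_p$.

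The lattice $\langle a \rangle$ is generated by one vector of norm $a$, the lattice $I_k$ is the sum of $k$ copies of $\langle 1 \rangle$, and $I_{n,1}=I_n \oplus \langle -1 \rangle$. The \emph{hyperbolic plane} $U$ has a basis $e,f$ with $q(e)=q(f)=0$ and $e \cdot f=1$. The lattices $A_r$, $D_r$ and $E_r$ are as in \cite{CS}.

A \emph{root} of $L$ is a primitive vector $\alpha$ with $q(\alpha)>0$ whose reflection
\[ r_\alpha(z)=z-\frac{z \cdot \alpha}{q(\alpha)}\,\alpha \]
preserves $L$; the last condition says that $\alpha \cdot L \subset q(\alpha)\bZ$. In an even lattice, every vector with $q=1$ is a root.

Let $L$ be \emph{Lorentzian}, that is, of signature $(n,1)$. The group $\Or^+(L)$ of isometries which preserve each half of the light cone acts on $\bH^n$ with finite covolume. Let $W(L)$ be the subgroup generated by the reflections in all roots. We call $L$ \emph{reflective} if $W(L)$ has finite index. A group commensurable with $\Or^+(L)$ is \emph{arithmetic}, and it is \emph{congruence} if it contains the kernel of $\Or^+(L) \to \mathrm{GL}(L/NL)$ for some $N \geq 1$. This property is unchanged if we rescale the form or replace $L$ by another lattice in $L \otimes \bQ$. The same definitions apply over the integers of a totally real field, for forms which are positive definite at all real places but one. We will need the following two results.

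\begin{thm}[Vinberg \cite{Vin67}; see {\cite[Section 2]{Survey}}]\label{vinberg}
Every non-cocompact arithmetic reflection group is conjugate to a subgroup of $W(L)$ for some Lorentzian $\bZ$-lattice $L$. If $L$ is reflective, then any reflection group containing $W(L)$ preserves a lattice in $L \otimes \bQ$.
\end{thm}

\begin{thm}[Strong approximation, {\cite[104:3]{OM}}]\label{SA}
Let $L$ be an indefinite lattice of rank at least $4$. Then $\{\beta \in L \mid q(\beta)=1\}$ is dense in $\{\beta \in \prod_p L_p \mid q(\beta)=1\}$. The same holds over the integers of a totally real field, if $L$ is indefinite at some real place.
\end{thm}

Let $K(L)$ be the closure of $W(L)$ in $\prod_p \Or(L_p)$. An element of $\Or^+(L) \cap K(L)$ is congruent modulo every $N$ to an element of $W(L)$. Hence
\begin{equation}\label{closure}
\text{every congruence group containing } W(L) \text{ contains } \Or^+(L) \cap K(L).
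\end{equation}

\section{Cusps}\label{cusps}

Let $L=U \oplus \Lambda$, where $\Lambda$ is even and positive definite of rank $n-1 \geq 2$. For $\lambda \in \Lambda$, the \emph{Eichler transformation} $E(e,\lambda)$ is the isometry
\[ e \mapsto e, \qquad f \mapsto f+\lambda-q(\lambda)e, \qquad z \mapsto z-(z \cdot \lambda)e \quad (z \in \Lambda). \]
The map $\lambda \mapsto E(e,\lambda)$ is a homomorphism. In the upper half-space model with $e$ at $\infty$, these isometries are the translations by $\Lambda$. The same formulas define Eichler transformations for any hyperbolic plane in $L_p$.

\begin{thm}\label{cuspthm}
Suppose that $W(L)$ is congruence, and let $p$ be a prime such that $\Lambda_p$ is spanned by its vectors with $q=1$. Then the sublattice generated by the roots of $\Lambda$ has finite index prime to $p$. In particular, if $u_p(\Lambda) \geq 4$ for all $p$, then $\Lambda$ is generated by its roots.
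\end{thm}

The proof uses two local lemmas, in the spirit of Kneser's work \cite{Kn2} on generation by reflections.

\begin{lem}\label{span}
An even $\bZ_p$-lattice $N$ with a unimodular orthogonal summand of rank at least $4$ is spanned by its vectors with $q=1$.
\end{lem}

\begin{proof}
A non-degenerate quadratic form in three or more variables over a finite field is isotropic. By Hensel's lemma, $N$ is the orthogonal sum of a hyperbolic plane with basis $e',f'$ and a lattice $N'$. As $N'$ still has a non-zero unimodular summand, it contains vectors $z_1,z_2$ with $z_1 \cdot z_2=1$. For $z \in N'$, the vector $\beta_z=z+f'+(1-q(z))e'$ has $q=1$, and
\[ \beta_{z_1}+\beta_{z_2}-\beta_{z_1+z_2}-\beta_0=(z_1 \cdot z_2)e'=e'. \]
So the span of the $\beta_z$ contains $e'$, then $f'=\beta_0-e'$, and then every $z \in N'$.
\end{proof}

We regard $\Or(L_p)$ as the subgroup of $\prod_\ell \Or(L_\ell)$ whose components away from $p$ are trivial.

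\begin{lem}\label{eichler}
Let $L$ be any even Lorentzian lattice of rank at least $4$ containing a vector $\beta_0$ with $q(\beta_0)=1$. Suppose $L_p$ is the orthogonal sum of a hyperbolic plane with basis $e,f$ and a lattice $N$ spanned by vectors with $q=1$. Then $K(L)$ contains $E(e,\lambda) \in \Or(L_p)$ for all $\lambda \in N$.
\end{lem}

\begin{proof}
Given $\beta \in L_p$ with $q(\beta)=1$, consider the vector of $\prod_\ell L_\ell$ equal to $\beta$ at $p$ and to $\beta_0$ elsewhere. By Theorem \ref{SA} it is a limit of roots of $L$ with $q=1$, so its reflection lies in $K(L)$. A product of two such reflections is trivial away from $p$. If $\beta \in N$ has $q(\beta)=1$ and $c \in \bZ_p$, then $q(\beta+ce)=1$ and $r_\beta \circ r_{\beta+ce}=E(e,c\beta)$. The vectors $c\beta$ generate $N$ as a group, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cuspthm}]
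Let $\Lambda^{\mathrm{rt}}$ be the sublattice generated by the roots of $\Lambda$, and let
\[ T=\{\lambda \in \Lambda \mid E(e,\lambda) \in W(L)\}. \]
Since $W(L)$ has finite index in $\Or^+(L)$, the group $T$ has finite index in $\Lambda$.

We first show that $T \subset \Lambda^{\mathrm{rt}}$. The stabilizer of $e$ in $W(L)$ is generated by reflections in roots $\alpha=a+ke$, with $a \in \Lambda$ and $k \in \bZ$. For such a root $a \cdot \Lambda \subset q(a)\bZ$, so $a$ is an integer multiple of a root of $\Lambda$. Thus $r_\alpha$ acts trivially on $L/(\Lambda^{\mathrm{rt}}+\bZ e)$. If $\lambda \in T$, then $E(e,\lambda)$ also acts trivially on this quotient, and applying it to $f$ gives $\lambda \in \Lambda^{\mathrm{rt}}$.

Now let $\lambda \in \Lambda$ satisfy $p\lambda \in T$, so that $\lambda \in T_\ell$ for all primes $\ell \neq p$. The element of $\prod_\ell \Or(L_\ell)$ which is trivial at $p$ and equal to $E(e,\lambda)$ elsewhere is a limit of elements $E(e,t)$ with $t \in T$, so it lies in $K(L)$. The component of $E(e,\lambda)$ at $p$ lies in $K(L)$ by Lemma \ref{eichler}. Hence $E(e,\lambda) \in K(L)$, and $\lambda \in T$ by (\ref{closure}). So $[\Lambda:T]$ is prime to $p$, and therefore so is $[\Lambda:\Lambda^{\mathrm{rt}}]$. The last statement follows from Lemma \ref{span}.
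\end{proof}

The theorem applies to every splitting of $L$, and Kneser's construction \cite{Kn1} provides many splittings. Let $x \in \Lambda$ satisfy $q(x) \equiv 0 \bmod 4$ and $x \notin 2\Lambda^*$. Put
\[ \Lambda_x=\{z \in \Lambda \mid z \cdot x \text{ is even}\}, \qquad \Lambda^x=\Lambda_x \cup \left(\tfrac{1}{2}x+\Lambda_x\right). \]
Then $\Lambda^x$ is an even lattice with $\Lambda \cap \Lambda^x=\Lambda_x$. We call it a \emph{neighbor} of $\Lambda$.

\begin{lem}\label{neighbor}
For every neighbor, $U \oplus \Lambda \cong U \oplus \Lambda^x$.
\end{lem}

\begin{proof}
The vector $e'=x+2f-\frac{1}{2}q(x)e$ is isotropic. Its inner product with $e$ is $2$, and with some vector of $\Lambda$ is odd. So $e' \cdot L=\bZ$, and $L \cong U \oplus (e'^\perp/\bZ e')$. Given $z \in \Lambda$ and $c \in \bZ$, there is an integer $a$ with $z+ae+cf \in e'^\perp$ exactly when $z \in \Lambda_x$. The map $z+ae+cf \mapsto z-\frac{c}{2}x$ induces an isometry from $e'^\perp/\bZ e'$ onto $\Lambda^x$.
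\end{proof}

\section{Lattices Generated by Roots}\label{roots}

This section is concerned only with positive definite lattices.

\begin{thm}\label{twelve}
Let $\Lambda$ be an even positive definite lattice with $u_2(\Lambda) \geq 4$, and with no root $\alpha$ such that $4$ divides $q(\alpha)$. Suppose that $\Lambda$ and all of its neighbors are generated by their roots. Then $\rk \Lambda \leq 12$. If equality holds, then $\Lambda$ is a rescaling of $D_{12}$ or of $E_8 \oplus D_4$.
\end{thm}

We assume throughout the section that $\Lambda$ satisfies these hypotheses. Call a vector $x \in \Lambda$ \emph{admissible} if $q(x)$ is even and $x \notin 2\Lambda^*$. Since
\begin{equation}\label{shift}
q(x+2z)=q(x)+2\,x \cdot z+4q(z),
\end{equation}
we can change an admissible vector by an element of $2\Lambda$ so that $q(x)$ becomes either $0$ or $2$ modulo $4$, as we wish. Given an orthogonal decomposition $\Lambda=X \oplus Y$, we write $z=z_X+z_Y$.

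\begin{lem}\label{newroots}
Let $\Lambda=X \oplus Y$, and let $\Lambda^x$ be a neighbor.
\begin{enumerate}
\item[(a)] Let $\rho \notin \Lambda$ be a root of $\Lambda^x$, and put $y=2\rho$ and $m=q(\rho)$. Then $y \in x+2\Lambda$ and $y \cdot \Lambda \subset m\bZ$. The integer $m$ is odd and divides $q(y_X)$.
\item[(b)] Suppose that neither $x_X$ nor $x_Y$ lies in $2\Lambda^*$, and let $u \in \Lambda \cap (x_X+2\Lambda^*)$. Then $\Lambda^x$ has a root $\rho \notin \Lambda$ with $\rho \cdot u$ odd.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Clearly $y \in x+2\Lambda$. Since $2\Lambda \subset \Lambda^x$, we have $y \cdot \Lambda=\rho \cdot 2\Lambda \subset m\bZ$. The set $y \cdot \Lambda$ contains an odd number, so $m$ is odd. It also contains $y \cdot y_X=2q(y_X)$.

(b) We have $u \cdot x \equiv x_X \cdot x=2q(x_X) \equiv 0 \bmod 2$, so $u \in \Lambda_x$. Choose vectors of $X$ and of $Y$ which have odd inner product with $x$. Their sum lies in $\Lambda_x$ and has odd inner product with $u$. As $\Lambda^x$ is generated by roots, some root $\rho$ has $\rho \cdot u$ odd. The integer $m=q(\rho)$ divides $\rho \cdot u$, so it is odd.

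Suppose that $\rho \in \Lambda$. Then $m$ divides $\rho \cdot 2\rho_X=4q(\rho_X)$, so $q(\rho_X)$ is $0$ or $m$, and $\rho$ lies in $Y$ or in $X$. Thus $\rho \cdot x_X$ equals $0$ or $\rho \cdot x$, and it is even because $\rho \in \Lambda_x$. But $\rho \cdot u \equiv \rho \cdot x_X \bmod 2$, a contradiction.
\end{proof}

\begin{lem}\label{split}
If $\Lambda=X \oplus Y$, then $X$ and $Y$ do not both contain admissible vectors.
\end{lem}

\begin{proof}
Otherwise, choose admissible $x_X \in X$ and $x_Y \in Y$ with $q(x_X) \equiv q(x_Y) \equiv 2 \bmod 4$, and let $x$ be their sum. Lemma \ref{newroots}(b), with $u=x_X$, gives a root $\rho=\frac{1}{2}x+z$, where $z \in \Lambda_x$, such that $\rho \cdot x_X=q(x_X)+z \cdot x_X$ is odd. So $z \cdot x_X$ is odd. Put $y=2\rho$ and $m=q(\rho)$. By (\ref{shift}), $q(y_X)=q(x_X+2z_X)$ is divisible by $4$, and hence by $4m$, using Lemma \ref{newroots}(a). But $y_X$ and $y_Y$ are non-zero, so $0<q(y_X)<q(y)=4m$.
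\end{proof}

The roots of $\Lambda$ form a crystallographic root system. Root systems of types $B_r$, $C_r$, $F_4$ and $G_2$ generate the same lattices as their short roots do. Therefore
\[ \Lambda=R_1(c_1) \oplus \cdots \oplus R_s(c_s), \]
where each $R_i$ is $A_r$ ($r \geq 1$), $D_r$ ($r \geq 4$), $E_6$, $E_7$ or $E_8$. Each $c_i$ is the value of $q$ on a root, so it is a positive integer not divisible by $4$. We call the summands \emph{components}. A component is of the \emph{first kind} if $c_i$ is odd, and of the \emph{second kind} otherwise, and we put $\varepsilon_i=1$ or $2$ accordingly.

We have no control over the odd parts of the $c_i$, so we look for an obstruction which does not depend on them. For each lattice $R$ in the list, define integers $h(R)$ and $g(R)$, and vectors $v_j \in R$ for $0 \leq j \leq h(R)$, by the following table. Exponents denote repeated coordinates.
\begin{center}
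\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
$R$ & $h(R)$ & $g(R)$ & $v_j$ \\ \hline
$A_r \subset \bZ^{r+1}$ & $\lfloor (r+1)/2 \rfloor$ & $\lfloor r/2 \rfloor$ & $(1^j,(-1)^j,0,\ldots,0)$ \\
$D_r \subset \bZ^r$ & $\lfloor r/2 \rfloor$ & $\lfloor (r-1)/2 \rfloor$ & $(1^{2j},0,\ldots,0)$ \\
$E_6, E_7, E_8$ & $2$ & $2$ & the vector $v_j$ of a sublattice $A_4$
\end{tabular}
\end{center}
In each case $q(v_j)=j$, and $v_j \notin 2R^*$ for $1 \leq j \leq g(R)$.

\begin{lem}\label{depth}
Let $y \in v_j+2R$, and let $d$ be an odd positive integer with $y \cdot R \subset d\bZ$. Then $q(y) \geq jd$. If $R$ is $D_r$ or $E_8$, then $q(y) \geq jd^2$.
\end{lem}

\begin{proof}
We may assume $j \geq 1$. Let $R=A_r$. The coordinates $y_k$ are congruent to one another modulo $d$, and $2j$ of them are odd. Since $d$ is odd, there is an even integer $t$ with $|t|<d$ and $y_k \equiv t \bmod d$. Each product $y_k(y_k-t)$ is a non-negative multiple of $d$, and it vanishes only if $y_k=t$. The coordinates sum to zero, so
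\[ 2q(y)=\sum_k y_k(y_k-t) \geq 2jd. \]

Let $R=E_r$. Then $y \neq 0$, and $d$ divides $y \cdot y=2q(y)$. So $q(y)/d$ is a positive integer with the same parity as $j$. As $j \leq 2$, it is at least $j$.

Finally, let $R$ be $D_r$ or $E_8$. Then $R^*/R$ is a $2$-group, so $y/d$ lies in $R$, and hence in $v_j+2R$. It remains to see that $q \geq j$ on this coset. For $E_8$ this was just shown, and for $D_r$ it holds because $2j$ coordinates are odd.
\end{proof}

A vector of $\Lambda$ is \emph{standard} if its part in the $i$th component is $v_{j_i}$ for some $0 \leq j_i \leq h(R_i)$. Its \emph{weight} is $\sum \varepsilon_i j_i$. The value of $q$ on it is $\sum c_i j_i$, which has the same parity as the weight. So a standard vector is admissible if its weight is even and $1 \leq j_i \leq g(R_i)$ for some component of the first kind. We write $q_i$ for the form on $R_i$ before rescaling.

\begin{lem}\label{weight}
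An admissible standard vector has weight at most $4$. Suppose its weight is $4$, and let $x$ be congruent to it modulo $2\Lambda$, with $q(x) \equiv 0 \bmod 4$. Let $\rho=\frac{1}{2}\sum y_i$ be any root of $\Lambda^x$ outside $\Lambda$, where $y_i \in R_i$. Then $c_i=\varepsilon_i q(\rho)$ and $q_i(y_i)=j_i$ for each component of type $D_r$ or $E_8$ with $j_i>0$.
\end{lem}

\begin{proof}
Whatever the weight, such a vector $x$ exists by (\ref{shift}). Such a root $\rho$ exists because $\Lambda^x$ is generated by roots. Put $m=q(\rho)$ and $d_i=m/\gcd(m,c_i)$. By Lemma \ref{newroots}(a), $m$ is odd, $y_i \in v_{j_i}+2R_i$, and the unscaled inner products of $y_i$ with $R_i$ are divisible by $d_i$. The number $c_id_i=\mathrm{lcm}(m,c_i)$ is a multiple of $\varepsilon_i m$. By Lemma \ref{depth},
\[ 4m=\sum c_i\,q_i(y_i) \geq \sum c_id_ij_i \geq m\sum \varepsilon_i j_i. \]
This proves the first statement. If the weight is $4$, then $q_i(y_i)=j_id_i$ and $c_id_i=\varepsilon_i m$ whenever $j_i>0$. For $D_r$ and $E_8$, the stronger bound of Lemma \ref{depth} forces $d_i=1$.
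\end{proof}

\begin{proof}[Proof of Theorem \ref{twelve}]
Call a component of the first kind \emph{large} if $g \geq 2$, and \emph{medium} if $g=1$. The medium components have type $A_2$, $A_3$ or $D_4$, and the remaining components of the first kind have type $A_1$. For a sum $Y$ of components, let $w(Y)$ be the sum of the numbers $\varepsilon_i h(R_i)$ over those components. The table shows that
\begin{equation}\label{rankbound}
\rk Y \leq 2w(Y) \quad \text{if $Y$ has no large component.}
\end{equation}
Equality requires every component of $Y$ to be a medium $A_2$, a medium $D_4$, or an $E_8$ of the second kind.

Suppose first that $\Lambda=X \oplus Y$, where $X$ is a large component. The vector $v_2 \in X$ is admissible, so $Y$ contains no admissible vector, by Lemma \ref{split}. Hence $Y$ has no large component. Also, if $Y$ has a medium component then it has no other component of the first kind, since the sum of the two vectors $v_1$ would be admissible.

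Consider the two standard vectors with $j_i=h(R_i)$ on $Y$, and with $j=g(X)$ or $g(X)-1$ on $X$. One of them has even weight and is admissible. Lemma \ref{weight} gives
\[ g(X)+w(Y) \leq 5. \]
In particular $w(Y) \leq 3$. So $Y$ is a medium component, or a sum of at most three $A_1$'s of the first kind, or an $A_1$ or $A_2$ of the second kind plus at most one $A_1$ or $A_2$ of the first kind. In all cases $\rk Y \leq 4$, which gives $\rk \Lambda \leq 12$ if $X$ has type $E_r$. If $X$ has type $A_r$ or $D_r$, then $r \leq 2g(X)+2$, with equality only for $D_r$ with $r$ even. By (\ref{rankbound}),
\[ \rk \Lambda \leq 2g(X)+2+2w(Y) \leq 12. \]

Suppose next that $\Lambda$ has no large component. Each medium component contributes $2$ to $u_2(\Lambda)$, and the other components contribute nothing. So there are at least two medium components; let $X_1$ and $X_2$ be any two. Take $j=1$ on $X_1$, take $j=h(X_2)$ or $h(X_2)-1$ on $X_2$, and take $j_i=h(R_i)$ elsewhere. One of these two vectors is admissible, and it has weight at least $w(\Lambda)-h(X_1)$. Thus $w(\Lambda) \leq 4+h(X_1) \leq 6$, and $\rk \Lambda \leq 12$ by (\ref{rankbound}). If equality holds then no medium component has type $A_2$, and so $\Lambda$ is a sum of three medium $D_4$'s.

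It remains to treat rank $12$. The arguments above leave the following types, where a prime marks a component of the second kind:
\[ D_{12}, \quad E_8 \oplus D_4, \quad D_{10} \oplus A_2, \quad D_8 \oplus D_4, \quad D_4 \oplus D_4 \oplus D_4, \quad E_8 \oplus A_2 \oplus A_2'. \]
For $E_8 \oplus D_4$, Lemma \ref{weight} with $(j_i)=(2,2)$ shows that $c_1=c_2$, as required. For $D_{10} \oplus A_2$, the vector with $(j_i)=(5,1)$ is admissible of weight $6$, which is impossible.

In the last three cases take $(j_i)=(3,1)$, $(1,1,2)$ and $(1,1,1)$ respectively. These vectors are admissible of weight $4$. Let $x$ be as in Lemma \ref{weight}, let $X$ be the first component, and let $Y$ be the sum of the others. Neither $x_X$ nor $x_Y$ lies in $2\Lambda^*$. We will contradict Lemma \ref{newroots}(b) by finding $u \in \Lambda \cap (x_X+2\Lambda^*)$ which has even inner product with every root $\rho=\frac{1}{2}\sum y_i \notin \Lambda$.

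If $X$ has type $D_r$, then $2j_1=r-2$, and we take $u=(0^{r-2},1,1) \in X$. The first $r-2$ coordinates of $y_1$ are odd and $q_1(y_1)=j_1$, so the last two coordinates vanish. Hence $\rho \cdot u=0$.

If $X$ has type $E_8$, then $y_1 \in v_1+2E_8$ and $q_1(y_1)=1$, so $y_1=\pm v_1$. Choose $a$ in the third component whose unscaled inner product with the standard vector of that component is odd. Then $a \in 2\Lambda^*$, and we take $u=v_1+a$, with $v_1 \in X$. Now $\rho \cdot v_1=\pm c_1$ is odd, and $\rho \cdot a$ is an odd multiple of the odd number $c_3/2$. Hence $\rho \cdot u$ is even.
\end{proof}

\noindent\textbf{Remark.} The simplest lattice excluded by Lemma \ref{weight} is $D_{13}$, in which $(1^{12},0)$ is admissible of weight $6$. In $D_{12}$, the vector $(1^{12})$ lies in $2D_{12}^*$ and is not admissible. This accounts for the change in Vinberg's examples between $n=13$ and $n=14$.

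\section{Congruence Reflection Groups}\label{cong}

We now prove Theorem A. We begin by recalling two further results.

\begin{thm}[Belolipetsky, {\cite[Proposition 4.1]{Belo}}]\label{belo}
There is no cocompact congruence reflection group in $\bH^n$ for $n>12$.
\end{thm}

\begin{thm}[Nikulin, {\cite[Corollary 1.13.5]{Nik1}}]\label{nik}
Let $L$ be an even indefinite lattice. If $L^*/L$ can be generated by $\rk L-3$ elements, then $L$ has $U$ as an orthogonal summand.
\end{thm}

The next lemma places an arbitrary non-cocompact group in the setting of Sections \ref{cusps} and \ref{roots}. The operations in its proof go back to Watson \cite{Wat}.

\begin{lem}\label{normal}
Let $\Gamma$ be a non-cocompact arithmetic reflection group in $\bH^n$, with $n \geq 13$. Then $\Gamma$ is conjugate to a subgroup of $W(L)$, where $L$ is an even Lorentzian lattice such that $u_p(L) \geq 6$ for all $p$, and $4$ does not divide $q(\alpha)$ for any root $\alpha$.
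\end{lem}

\begin{proof}
By Theorem \ref{vinberg}, $\Gamma$ preserves a lattice in a rational quadratic space. Consider all pairs consisting of a $\Gamma$-invariant lattice in this space and a positive rational multiple of the form for which the lattice is even. Choose a pair $(L,q)$ with $|\det L|$ as small as possible.

Suppose that $\alpha$ is a root and that $4$ divides $q(\alpha)$. Let $M=\frac{1}{2}L \cap 2L^*$. The bilinear form is integral on $L+M$, so $q$ is additive modulo $\bZ$ there. Hence $\{z \in L+M \mid q(z) \in \bZ\}$ is a $\Gamma$-invariant even lattice. It contains $L$ and $\alpha/2 \notin L$, contradicting minimality.

For a prime $p$, consider the $\Gamma$-invariant lattice
\[ \{z \in L \mid z \cdot L \subset p\bZ, \ q(z) \in p\bZ\}, \]
and let $p^d$ be its index in $L$. It is even for the form $q/p$, and its determinant for that form is $p^{2d-n-1}\det L$. By minimality, $2d \geq n+1$, so $d \geq 7$. On the radical of the bilinear form modulo $p$, the reduction of $q$ is zero if $p$ is odd and linear if $p=2$. So $d \leq u_p(L)+1$, and $u_p(L) \geq 6$.
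\end{proof}

Let $L_{13}$ be the sublattice of vectors of even norm in $I_{13,1}$.

\begin{thm}\label{main}
There is a congruence reflection group in $\bH^n$ if and only if $n \leq 13$. The group $W(L_{13})$ is congruence and maximal, and every congruence reflection group in $\bH^{13}$ is conjugate to a subgroup of it.
\end{thm}

\begin{proof}
For $n \leq 13$ we have $W(I_{n,1})=\Or^+(I_{n,1})$ by \cite{Vin72} (see also \cite[Chapter 28]{CS}), so this reflection group is congruence. The group $W(L_{13})$ contains $W(I_{13,1})$, so it is congruence as well.

Let $\Gamma$ be a congruence reflection group in $\bH^n$, with $n \geq 13$. By Theorem \ref{belo} it is not cocompact. We may assume that $\Gamma \subset W(L)$, with $L$ as in Lemma \ref{normal}, and then $W(L)$ is congruence. The group $L^*/L$ is generated by $\rk L-6$ elements, so $L=U \oplus \Lambda$ by Theorem \ref{nik}.

For any splitting $L \cong U \oplus \Lambda'$ we have $u_p(\Lambda')=u_p(L)-2 \geq 4$ for all $p$. By Theorem \ref{cuspthm}, $\Lambda'$ is generated by its roots. By Lemma \ref{neighbor}, this applies to $\Lambda$ and to all of its neighbors. The roots of $\Lambda$ are roots of $L$, so $\Lambda$ satisfies the hypotheses of Theorem \ref{twelve}. Therefore $n-1=\rk \Lambda \leq 12$.

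Thus $n=13$, and $\Lambda$ is $D_{12}(c)$ or $(E_8 \oplus D_4)(c)$ for some integer $c$. Since $u_p(\Lambda)>0$ for all $p$, we have $c=1$. So $L$ is the even sublattice of $U \oplus I_{12}$ or of $U \oplus E_8 \oplus I_4$. Both of these lattices are odd and unimodular, and hence isometric to $I_{13,1}$. This shows that $L \cong L_{13}$.

Finally, a reflection group containing $W(L_{13})$ is congruence, so it is conjugate to a subgroup of $W(L_{13})$. Comparing covolumes shows that it equals $W(L_{13})$.
\end{proof}

\begin{cor}\label{units}
If $L$ is a lattice of signature $(n,1)$ with $n \geq 14$, then $\Or^+(L)$ is not generated by reflections.
\end{cor}

\begin{proof}
Otherwise $\Or^+(L)$ would be a congruence reflection group.
\end{proof}

\noindent\textbf{Remark.} For each $n \leq 13$, any maximal reflection group containing $W(I_{n,1})$ is congruence. So the first statement of Theorem \ref{main} also holds for maximal reflection groups.

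\section{Non-congruence Maximal Arithmetic Reflection Groups}\label{noncong}

\begin{thm}\label{examples}
There is a non-cocompact maximal arithmetic reflection group in $\bH^n$ which is not congruence if and only if $2 \leq n \leq 19$ or $n=21$.
\end{thm}

The other dimensions are excluded by Esselmann's theorem \cite{Ess}, and the case $n=2$ is proved in \cite{Lak1}. The case $n=3$ is also due to Lakeland, but we include it because it takes little extra work.

For each remaining $n$, our example is $W(L)$, where $L=U \oplus \Lambda$ and $\Lambda$ is given by the table below. Here $N^{\mathrm{ev}}$ is the sublattice of vectors of even norm in $N$. The lattice $(E_7 \oplus \langle c \rangle)^+$ is generated by $E_7 \oplus \langle c \rangle$ and the sum of a minimal vector of $E_7^*$, of norm $\frac{3}{2}$, with half a generator of $\langle c \rangle$. The unimodular lattice $D_{12}^+$ is generated by $D_{12}$ and $(\frac{1}{2},\ldots,\frac{1}{2})$.
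\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|l|c}
& $n$ & \multicolumn{1}{c|}{$\Lambda$} & $\det \Lambda$ \\ \hline
(i) & $3$ & $\bZ^2$, with $q(s,t)=s^2+st+3t^2$ & $11$ \\
(ii) & $9$ & $(E_7 \oplus \langle 10 \rangle)^+$ & $5$ \\
(iii) & $4,\ldots,8$ & $(\langle 5 \rangle \oplus I_{n-2})^{\mathrm{ev}}$ & $20$ \\
(iv) & $10,\ldots,13$ & $((E_7 \oplus \langle 6 \rangle)^+ \oplus I_{n-9})^{\mathrm{ev}}$ & $12$ \\
(v) & $14,\ldots,19,21$ & $(D_{12}^+ \oplus I_{n-13})^{\mathrm{ev}}$ & $4$
\end{tabular}
\end{center}
In cases (iii)--(v) we write $\Lambda=(N_0 \oplus I_k)^{\mathrm{ev}}$, where $k \geq 1$ and $N_0$ is an odd integral lattice of determinant $a=5$, $3$ or $1$. Then $L=M^{\mathrm{ev}}$, where $M=U \oplus N_0 \oplus I_k$. In all cases, $L$ contains the roots
\[ \beta_\lambda=\lambda+f+(1-q(\lambda))e \qquad (\lambda \in \Lambda), \]
which have $q(\beta_\lambda)=1$.

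\noindent\textbf{Claim 1.} \textit{$L$ is reflective, so $W(L)$ is a non-cocompact arithmetic reflection group.}

\begin{proof}
In cases (iii)--(v) we have $M \cong \langle -a \rangle \oplus I_n$. For $a=1$ this follows from the classification of indefinite unimodular lattices. For $a=5$ and $a=3$, split off a unimodular plane containing the isotropic vector $(1;2,1)$ of $\langle -5 \rangle \oplus I_2$, or the isotropic vector $(2;2,1^8)$ of $\langle -3 \rangle \oplus I_9$. In the first case the complement is $\langle 5 \rangle$. In the second it has rank $8$ and determinant $3$. It contains a copy of $E_7$, coming from $(1;1,1^4,0^4)$ and the differences of the last eight basis vectors, and the orthogonal vector $(1;3,0^8)$ of norm $6$. So it is $(E_7 \oplus \langle 6 \rangle)^+$. The sum of the unimodular plane and $I_k$ is isometric to $U \oplus I_k$, which gives the stated isometry.

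The lattice $\langle -a \rangle \oplus I_n$ is reflective for $a=5$ and $n \leq 8$ \cite{Mark}, for $a=3$ and $n \leq 13$ \cite{Mcl}, and for $a=1$ and $n \leq 19$ \cite{Vin72, VK}. Since $W(M) \subset W(L)$, so is $L$. For $n=21$, $L$ is the reflective lattice of Borcherds \cite{Bor}.

In cases (i) and (ii) we use a covering argument, as Conway did for the Leech lattice \cite[Chapter 27]{CS}. Place $e$ at $\infty$ in the upper half-space model, and identify $z \in \Lambda \otimes \bR$ with the boundary point $z+f-q(z)e$. The inner product of this vector with $\beta_\lambda$ is $1-q(z-\lambda)$. So the mirror of $\beta_\lambda$ is the hemisphere of radius $\sqrt{2}$ centered at $\lambda$. For each root $\alpha$ of $\Lambda$, the roots $\alpha+kq(\alpha)e$ with $k \in \bZ$ give a family of equally spaced vertical mirrors. The roots of $\Lambda$ have full rank: they include $(1,0)$ and $(-1,2)$ in case (i), and generators of $E_7 \oplus \langle 10 \rangle$ in case (ii). So the vertical mirrors cut the boundary into bounded cells.

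If the covering radius of $\Lambda$ is less than $\sqrt{2}$, then the region above one cell and outside all of the hemispheres has finite volume. This region is bounded by mirrors, so it contains a fundamental polyhedron for $W(L)$. It therefore suffices to bound the covering radius.

In case (i), the Delaunay triangles have squared side lengths $2,6,6$, and squared circumradius $\frac{18}{11}$. In case (ii), $\Lambda$ is a union of layers at spacing $\sqrt{5/2}$, which project alternately to the two cosets of $E_7$ in $E_7^*$. The squared covering radii of $E_7$ and $E_7^*$ are $\frac{3}{2}$ and $\frac{7}{8}$ \cite[Chapter 4]{CS}. A point at distance at least $\sqrt{2}$ from $\Lambda$ would thus lie at distance at least $\sqrt{9/8}$ from the hyperplane of one adjacent layer, and at least $\sqrt{1/2}$ from that of the other. This is impossible, as $\sqrt{9/8}+\sqrt{1/2}>\sqrt{5/2}$.
\end{proof}

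\noindent\textbf{Claim 2.} \textit{$W(L)$ is maximal.}

\begin{proof}
By Theorem \ref{vinberg}, it suffices to show that $\Or(L') \subset \Or(L)$ for every $W(L)$-invariant lattice $L'$ in $L \otimes \bQ$.

In each case $\Lambda$ contains vectors $\alpha$ and $\mu$ with $q(\alpha)=1$, $\alpha \cdot \mu=1$ and $q(\mu) \in \{1,3\}$. In case (i) we take the given basis, in case (iii) we take $(0;1,1,0,\ldots)$ and $(1;1,0,\ldots)$, and in the other cases $\Lambda$ contains $A_2$. Two vectors with $q=1$ and inner product $\pm 1$ generate a copy of $A_2$, so they are equivalent under $W(L)$. We have
\[ \beta_\lambda \cdot (\alpha+ke)=\lambda \cdot \alpha+k, \qquad \beta_0 \cdot \beta_\mu=2-q(\mu)=\pm 1. \]
By the first formula, $\beta_\lambda$ is equivalent to $\alpha+ke$ for $k=\pm 1-\lambda \cdot \alpha$. So the orbit of $\alpha+ke$ depends at most on the parity of $k$, and by the second formula it does not depend on $k$ at all. Hence the set $S$ of all the vectors $\beta_\lambda$ and $\alpha+ke$ lies in a single orbit. This set generates $L$.

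Multiply $L'$ by a rational number so that $L' \cap \bQ\alpha=\bZ\alpha$. Then $L' \cap \bQ\beta=\bZ\beta$ for all $\beta \in S$, and so $L \subset L'$. For $z \in L'$ and $\beta \in S$ we have $(z \cdot \beta)\beta=z-r_\beta(z) \in L'$, and so $L' \subset L^*$.

If $p^2$ does not divide $\det L$, it follows that $L'_p$ is $L_p$ or $L_p^*$. This leaves $p=2$ in cases (iii)--(v), where $L_2 \subset M_2 \subset L_2^*$, each with index $2$. Let $v \in M$ have norm $1$. If $L'_2$ contains a vector $z \notin M_2$, then $2z \cdot v$ is a unit, because $M_2=L_2+\bZ_2v$ is self-dual. Since $r_v \in W(L)$, the lattice $L'_2$ then contains $v$, and it equals $L_2^*$. So $L'_2$ is $L_2$, $M_2$ or $L_2^*$.

Thus for every $p$, the lattice $L_p$ is either $L'_p$, its dual, or its even sublattice. Any isometry of $L'$ therefore preserves $L$.
\end{proof}

\noindent\textbf{Claim 3.} \textit{$W(L)$ is not congruence.}

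\begin{proof}
We apply Theorem \ref{cuspthm} with $p=2$. First we check that $\Lambda_2$ is spanned by vectors with $q=1$. In cases (ii), (iv) and (v), $\Lambda$ contains $A_4$, so Lemma \ref{span} applies. For the other two cases, recall that $-7$ is a square in $\bZ_2$. In case (i) we use $(1,0)$ and $(\frac{-1+\sqrt{-7}}{2},1)$. In case (iii) we use $(1;\sqrt{-7},2,0,\ldots,0)$ and the vectors of norm $2$ in $I_k$.

It remains to find a sublattice of index $2$ in $\Lambda$ which contains all the roots. For any root $\rho$, the integer $q(\rho)$ divides $\det \Lambda$, since $\rho/q(\rho)$ has order $q(\rho)$ in $\Lambda^*/\Lambda$. In case (i), the only roots are thus $\pm(1,0)$ and $\pm(-1,2)$, and $t$ is even on these. In case (ii), a root with $q=1$ is too short to lie outside $E_7 \oplus \langle 10 \rangle$. If $q(\rho)=5$, then $\rho/5 \in \Lambda^*$ has norm $\frac{2}{5}$, so its projection to $E_7^*$ is zero and $\rho \in \langle 10 \rangle$.

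In cases (iii)--(v) we use the sublattice $N_0^{\mathrm{ev}} \oplus I_k^{\mathrm{ev}}$. By inspection, $N_0$ has no vector of norm $1$, and each of its vectors of norm $3$ has inner product $1$ with some vector of norm $2$ in $N_0$. Suppose $\rho=\rho_0+\rho_1$ is a root, where $\rho_0 \in N_0$ and $\rho_1 \in I_k$ have odd norms $s_0$ and $s_1$. Put $m=q(\rho)$, so that $s_0+s_1=2m$. For every $z \in N_0 \oplus I_k$, the integer $m$ divides $\rho \cdot 2z$. So $m$ equals $m'$ or $2m'$, where $m'$ is odd and divides $s_0$ and every coordinate of $\rho_1$. In particular $m'^2$ divides $s_1$.

If $m=m'$, then $s_0=s_1=m'$, so $s_0=1$, which is impossible. If $m=2m'$, then $(s_0,s_1)$ is $(3m',m')$ or $(m',3m')$, and in either case $s_0 \leq 3$. So $s_0=3$, and $\rho$ has inner product $1$ with a vector of $\Lambda$. This is impossible because $m$ is even.
\end{proof}

This completes the proof of Theorem \ref{examples}.

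\section{A Cocompact Example}\label{cocompact}

A cocompact group has no cusps, but its lattice can still contain hyperbolic planes locally. We use these to find an element of finite order in the congruence closure.

\begin{thm}\label{compact}
There is a cocompact maximal arithmetic reflection group in $\bH^8$ which is not congruence.
\end{thm}

\begin{proof}
Let $\phi=\frac{1+\sqrt{5}}{2}$ and $\mathcal{O}=\bZ[\phi]$. Statement (\ref{closure}) and Lemmas \ref{span} and \ref{eichler} hold for $\mathcal{O}$-lattices, with the same proofs.

Let $H$ be the $\mathcal{O}$-span of the root system $H_4$, with $q=1$ on the roots. This is the icosian ring with its reduced norm, a maximal order in a quaternion algebra which is split at every finite prime $\mathfrak{p}$. So $H_{\mathfrak{p}}$ is $M_2(\mathcal{O}_{\mathfrak{p}})$ with the determinant form, which is a sum of two hyperbolic planes. Put
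\[ L=H \oplus H \oplus \mathcal{O}v, \qquad q(v)=-\phi^3. \]
This lattice has signature $(8,1)$, and its Galois conjugate is positive definite.

Choose simple roots in the two copies of $H_4$. Let $\omega$ and $\omega'$ be the fundamental weights belonging to the nodes farthest from the edges labeled $5$. They lie in $L$ because $H$ is unimodular, and $q(\omega)=q(\omega')=\phi^2$. The vectors
\[ v-\omega-\omega', \qquad \phi^{-1}v-\omega, \qquad \phi^{-1}v-\omega' \]
have $q=1$. The first of them and the eight simple roots form a linear Coxeter diagram with labels $5,3,3,3,3,3,3,5$. The other two are joined by simple edges to its fourth and sixth nodes respectively, and by a dotted edge to each other. This is the diagram of Bugaenko's compact polyhedron in $\bH^8$ \cite{Bug}. Hence $W(L)$ is a cocompact arithmetic reflection group. Let $\Gamma$ be a maximal reflection group containing it.

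Let $\sigma \in \Or^+(L)$ fix $v$ and exchange the two copies of $H$. At each prime $\mathfrak{p}$, it permutes the bases $e_i,f_i$ of four orthogonal hyperbolic planes by an even permutation. So it lies in the copy of $\mathrm{SL}_4(\mathcal{O}_{\mathfrak{p}})$ which acts on the span of the $e_i$ in the standard way, and dually on the span of the $f_i$. This group is generated by elementary matrices, and these act as the Eichler transformations $E(e_i,cf_j)$ with $i \neq j$ and $c \in \mathcal{O}_{\mathfrak{p}}$. By Lemmas \ref{span} and \ref{eichler}, every local component of $\sigma$ lies in $K(L)$. Since $K(L)$ is closed, $\sigma \in K(L)$.

If $\Gamma$ were congruence, it would contain $\sigma$ by (\ref{closure}). The stabilizer of $v$ in $\Gamma$ is a finite reflection group of rank $8$ containing the Coxeter group $H_4 \times H_4$. By the classification of finite reflection groups, it equals $H_4 \times H_4$. But $\sigma$ fixes $v$ and exchanges the two factors, so $\sigma \notin \Gamma$.
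\end{proof}

\noindent\textbf{Remark.} The groups which make Theorem A sharp are not cocompact. We have not addressed the best possible form of the cocompact bound in Theorem \ref{belo}, nor the classification of maximal congruence reflection groups in dimensions below $13$.

\end{document}
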